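\documentclass[amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Bounding the FPUT thermalization time with a Toda integral at the spectral edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound on the equilibrium time of the Fermi--Pasta--Ulam--Tsingou (FPUT) chain with cubic nonlinearity at low temperature $\eps$. The observable is a Toda integral, the logarithm of the characteristic polynomial of the Lax matrix near the edge of its spectrum. In the Gibbs state it retains its initial value for times of order $\eps^{-a}$, for every $a<16/9$, uniformly in the number of particles $N\ge1/\eps$. The same holds for the energy of a packet of long normal modes. Earlier rigorous bounds in the thermodynamic limit reach times of order $\eps^{-1}$. The proof rests on an exact identity for the Toda lattice, which removes all quartic processes except the Umklapp ones from the evolution of any Toda integral.
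\end{abstract}

\maketitle

\noindent\textbf{Simulations show that the integrals of the Toda lattice drift very slowly along FPUT trajectories, far more slowly than existing theorems guarantee. This work narrows the gap. We select a Toda integral that mainly sees long waves travelling in one direction. Their quartic interactions with each other turn out to be a total time derivative. What remains is a weak scattering off waves of different velocity, which we estimate without any kinetic assumption. The result is a proof that an arbitrarily long chain needs a time of at least about $\eps^{-1.77}$ to forget its initial state.}

\section{Introduction}

The FPUT experiment \cite{FPU} asked how long a weakly nonlinear chain takes to share its energy among its normal modes. Its slow relaxation is now attributed to the proximity of the integrable Toda lattice \cite{Toda,Flaschka}, whose integrals are nearly conserved by the FPUT flow \cite{FFM,BCP}.

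Christodoulidi and Flach \cite{CF} used the first nontrivial Toda integral $J$ to measure this relaxation numerically. For random initial data they found an onset of diffusion at $T_d\propto\eps^{-2.33}$ and equilibration at $T_{eq}\propto\eps^{-2.75}$. Both times are independent of $N$ for long chains.

Rigorous bounds that are uniform in $N$ are much shorter. Following Carati \cite{Carati}, they show that some observable stays correlated with its initial value in the Gibbs state. Maiocchi, Bambusi and Carati \cite{MBC} did this for packets of normal modes, and Grava, Maspero, Mazzuca and Ponno \cite{GMMP} for Toda integrals of fixed degree. Both results reach times of order $\eps^{-1}$. The second improves to $\eps^{-3/2}$ only when the quartic coefficient equals that of Toda. See Ref.~\onlinecite{BCM} for a recent survey. Bambusi and Ponno \cite{BP} control low-frequency packets out of equilibrium, but at small total energy. Vassilev and Wu \cite{VW} justify the wave kinetic equation up to the power $2/3$ of the kinetic time, but for chains without a cubic term.

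Here we raise the exponent from $1$ to any number below $16/9$, with a cubic term and for any quartic coefficient. Three known ideas guide the proof. First, kinetic theory predicts that long waves relax at the small rate $\eps^2|k|^{5/3}$ \cite{Pereverzev,LS}. We therefore use a Toda integral adapted to long waves, the perturbation determinant of Refs.~\onlinecite{KVZ,HKV}. Second, the Gardner and Kodama transformations \cite{MGK,Kodama} remove the leading correction to the Korteweg--de Vries equation. Gallone, Ponno and Rink \cite{GPR} applied this to smooth FPUT waves. We find an exact lattice version, valid for rough thermal data. It provides a weak integrability-breaking perturbation in the sense of Vanovac et al.\ \cite{VMSM}, who constructed such perturbations of Toda from local, boosted and bilocal generators. Third, we estimate time integrals by a resolvent expansion graded by polynomial degree, as in Ref.~\onlinecite{LQSY}, with smoothing bounds in the spirit of Kato \cite{Kato}.

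Section \ref{models} presents the models and the theorem. Section \ref{identity} derives the exact identity, and section \ref{edge} describes the chosen integral. The theorem is proved in section \ref{evolution} and compared with other timescales in section \ref{comparison}. The Appendix contains the proofs of the technical lemmas.

\section{FPUT and Toda models}\label{models}

We consider a ring of $N$ particles with momenta $p_n$ and relative displacements $r_n$,
\begin{equation}\label{H}
H=\sum_n\Big[\frac{p_n^2}2+V(r_n)\Big],\qquad \dot r_n=p_{n+1}-p_n,\quad \dot p_n=V'(r_n)-V'(r_{n-1}).
\end{equation}
The potential is smooth, $V''$ lies between two positive constants, its higher derivatives are bounded, and
\[
V(r)=\tfrac12r^2+\tfrac13r^3+\tfrac14\beta r^4+O(r^5),\qquad\beta\in\mathbb R .
\]
Initial data are drawn from the invariant product measure proportional to $e^{-H/\eps}dp\,dr$, so $\eps$ is the energy density to leading order. We write $\langle\cdot\rangle$, $\|\cdot\|$ and $\sd$ for its mean, $L^2$ norm and standard deviation.

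The FPUT-$\alpha$ potential is unbounded below. It is included by modifying it for $|r|>1/4$. Stationarity gives $\langle\sup_{0\le t\le T}e^{cr_n(t)^2/\eps}\rangle\le C(1+T)$ for small $c>0$. Hence a trajectory meets the modification before time $T$ with probability at most $CN(1+T)e^{-c/(16\eps)}$.

The Toda lattice has $V'(r)=(e^{2r}-1)/2$. It conserves the spectrum of the periodic symmetric tridiagonal matrix $L$ with $L_{nn}=2p_n$ and $L_{n,n+1}=e^{r_n}$ \cite{Flaschka}. At rest this spectrum lies in $[-2,2]$. The integral $J$ of Ref.~\onlinecite{CF} comes from $\tr L^4$. We fix $0<\delta\le1/10$ and use instead
\begin{equation}\label{Phi}
\Phi=\ln|\det(z-L)|,\qquad z=2\cosh\zeta,\quad\zeta=\kappa e^{i\pi/12},\quad\kappa=\eps^{1/3-\delta}.
\end{equation}

To see what $\Phi$ measures, interlace the variables on a ring of $M=2N$ sites as $x^0_{2n}=2p_n$, $x^0_{2n+1}=2r_n$. The harmonic equations become $\dot x^0_j=x^0_{j+1}-x^0_{j-1}$, with frequencies $\omega(k)=2\sin k$. Long waves of the two directions lie near $k=0$ and $k=\pi$. With $|i-j|$ the distance on the ring, define
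\begin{equation}\label{packet}
\cE=\frac18\re\sum_{i,j}\zeta^{-2}e^{-\zeta|i-j|}x^0_ix^0_j .
\end{equation}
This is a sum of energies of travelling normal modes, with weights approximately $\re[2/(\zeta(\zeta^2+k^2))]>0$. It is thus a packet of width $\kappa$.

The quantities $\sum p_n$, $\sum r_n$ and $H$ never relax. For an observable $F$, let $F^\perp$ be $F$ minus its conditional mean given these three. We define $T_{eq}(F)$ as the first time at which the normalized autocorrelation of $F^\perp$ falls to $1/2$.

\begin{theorem}\label{main}
There are $C,\eps_0>0$, depending only on $V$ and $\delta$, such that the following holds for $\eps<\eps_0$ and all $N\ge1/\eps$. Both $\|\Phi^\perp\|$ and $\|\cE^\perp\|$ lie between $\sigma/C$ and $C\sigma$, where $\sigma=\sqrt N\,\eps\,\kappa^{-5/2}$. For all $t$,
\begin{align}
\|\Phi(t)-\Phi(0)\|&\le C\sigma\big(\kappa+\eps^{16/9-4\delta}|t|\big),\label{main1}\\
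\|\cE(t)-\cE(0)\|&\le C\sigma\big(\eps^{3\delta/2}+\eps^{16/9-4\delta}|t|\big).\label{main2}
\end{align}
Consequently $T_{eq}(\Phi)$ and $T_{eq}(\cE)$ are at least $C^{-1}\eps^{-16/9+4\delta}$.
\end{theorem}

By Chebyshev's inequality, at any time $t\ll\eps^{-16/9+4\delta}$ both observables have moved by $o(\sigma)$, with probability tending to one.

\section{Removal of the normal processes}\label{identity}

In this section $B_n=2p_n$, $u_n=2r_n$ and $A_n=e^{u_n}$. Write $\nabla^+f_n=f_{n+1}-f_n$ and $\nabla^-f_n=f_n-f_{n-1}$. The Toda equations are $\dot u=\nabla^+B$, $\dot B=\nabla^-A$, and dots refer to this flow. Define
\[
e_n=A_n-1-u_n+\tfrac14(B_n^2+B_{n+1}^2),\qquad m_n=\tfrac12B_n(A_n+A_{n-1}-2)+\tfrac16B_n^3,
\]
and let $Z$ be the local vector field with components
\begin{equation}\label{Z}
Z^u=\ddot u+4e=\nabla^+\nabla^-A+4e,\qquad Z^B=\ddot B+4m=\nabla^-(A\nabla^+B)+4m .
\end{equation}

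\begin{proposition}\label{kodama}
Let $I$ be any smooth Toda integral, and let $\varphi(u)=6e^u(\sinh u-u)=u^3+O(u^4)$. Along the Toda flow,
\begin{equation}\label{kod}
\frac d{dt}(dI\cdot Z)=-\frac23\sum_n\Big[\frac{\partial I}{\partial u_n}\nabla^+B_n^3+\frac{\partial I}{\partial B_n}\nabla^-\varphi(u_n)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Direct differentiation gives
\[
\dot e=\nabla^+\big(m-\tfrac16B^3\big),\qquad\dot m_n=\tfrac12\nabla^-\big[(A_n-1)^2+A_nB_nB_{n+1}\big].
\]
The first relation yields $\dot Z^u=\nabla^+Z^B-\frac23\nabla^+B^3$. The second, with $\ddot A=A\ddot u+A(\nabla^+B)^2$, yields
\[
\dot Z^B_n=\nabla^-\big[A_n\ddot u_n+A_n(B_n^2+B_{n+1}^2)+2(A_n-1)^2\big]=\nabla^-\big[A_nZ^u_n-\tfrac23\varphi(u_n)\big].
\]
Here we used $4A(A-1-u)-2(A-1)^2=4A(\sinh u-u)$. Thus $Z$ solves the linearized Toda equations with the source $-\frac23(\nabla^+B^3,\nabla^-\varphi)$. Since $dI$ is constant on solutions of the homogeneous linearized equations, only the source contributes.
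\end{proof}

FPUT differs from Toda by a multiple of $\sum u_n^4$, to leading order. By Eq.~(\ref{kod}), the effect of $\sum(u_n^4+B_n^4)$ on any Toda integral is a time derivative, up to higher powers of $u$. We are left with $\sum(u_n^4-B_n^4)$. On the interlaced ring this carries the factor $(-1)^j$, so it couples only wave numbers that add up to $\pi$. Four long waves of the same direction cannot satisfy this Umklapp condition.

\section{The Toda integral at the spectral edge}\label{edge}

We use the parameters
\[
g=2\sqrt\eps,\qquad\eta=\kappa^3,\qquad\theta=g\kappa^{-3/2}=2\eps^{3\delta/2},\qquad\lambda=\tfrac14\big(\beta-\tfrac23\big),\qquad\ell=\ln(1/\eps).
\]
Note that $g\le\kappa^{3/2}$. Constants in $\lesssim$, and bounds on polynomial degrees, do not depend on $\eps$, $N$ or $t$.

Write $2p_n=g\xi_{2n}$ and $2r_n=v(\xi_{2n+1})$, where the $\xi_j$ are independent standard Gaussians and $v$ is increasing. Put $D_j=\partial/\partial\xi_j$ and $D_j^*=\xi_j-D_j$. A function $f_j$ of $\xi_j$ alone, whose form may depend on the parity of $j$, is called $O(b)$ if $f_j$ and $f_j'$ have norm $\lesssim b$ in every $L^p$, $p<\infty$. It has \emph{size} $b$ if in addition $|\langle f_j\rangle|\lesssim b\kappa^{1/2}$. Every $O(b)$ function has size $b\kappa^{-1/2}$. As shown in the Appendix,
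\begin{equation}\label{transport}
v=g\xi-\tfrac16g^2(\xi^2+2)+O(g^3),\qquad g/v'=1+\tfrac13g\xi+O(g^2).
\end{equation}

From now on we shift the displacement and set $x_{2n}=B_n=2p_n$, $x_{2n+1}=u_n=2r_n+3\lambda g^2$. Each $x_j$ has size $g$. The FPUT equations become
\begin{equation}\label{w}
\dot u=\nabla^+B,\qquad\dot B=\nabla^-(e^u+w),\qquad w=\lambda g^3{:}\xi^3{:}+O(g^4),
\end{equation}
where $w=2V'(r)-e^u+1+3\lambda g^2$ lives on the odd sites and ${:}\xi^3{:}=\xi^3-3\xi$. The purpose of the shift is to produce this Hermite polynomial.

We say that a family $Y_j$, covariant under shifts by two sites, belongs to $\cK^s$ if it is a polynomial of bounded degree,
\[
Y_j=\sum_m\sum_{j_1,\dots,j_m}K(j;j_1,\dots,j_m)\,x_{j_1}\cdots x_{j_m},\qquad|K|\lesssim\kappa^s\prod_{a=1}^m\kappa^{-1}e^{-c\kappa|j_a-j|},
\]
for some constant $c>0$. A power series belongs to $\cK^s$ if each of its Taylor polynomials does. With $\partial_i=\partial/\partial x_i$, the definition gives
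\[
\cK^s\cK^{s'}\subset\cK^{s+s'},\qquad x_j\in\cK^1,\qquad\partial_iY_j\in e^{-c\kappa|i-j|}\cK^{s-1}.
\]

\begin{lemma}\label{moments}
Let $Y\in\cK^s$, let $f$ have size $b$, and let $S$ be an interval with $|S|\lesssim1/\kappa$. Then
\[
\|Y_j\|_{L^p}\lesssim\kappa^s,\qquad\Big\|\sum_{j\in S}f_jY_j\Big\|\lesssim b\,|S|^{1/2}\kappa^s,\qquad\sd\Big(\sum_jf_jY_j\Big)\lesssim\sqrt N\,b\,\kappa^s .
\]
Each bound gains $\theta^m$ if $Y$ is homogeneous of degree $m$. Replacing one factor $x$ in $Y$ by a function of size $b'$ multiplies the bounds by $b'/g$.
\end{lemma}

Let $\tilde L$ be the Lax matrix with entries $B_n$ and $a_n=e^{u_n/2}$. Put $R=(z-\tilde L)^{-1}$, $\tilde\Phi=\tr\ln(z-\tilde L)$, and
\[
G_{2n}=R_{nn},\qquad G_{2n+1}=a_nR_{n,n+1}+\tfrac12,\qquad h_j=G_{j+1}-G_{j-1}.
\]
Then $\partial_j\tilde\Phi$ equals $-G_j$ for even $j$ and $\frac12-G_j$ for odd $j$.

\begin{lemma}\label{green}
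As power series in $x$:
\begin{enumerate}
\item[(a)] $G_j\in\cK^{-1}$ and $G_{j+1}-G_j\in\cK^0$.
\item[(b)] $G_{j+1}-2G_j+G_{j-1}+x_jG_j\in\cK^1$.
\item[(c)] $\partial_j^rh_j-r!\,G_j^rh_j\in\cK^{1-r}$ for $r=1,2,3$.
\item[(d)] $(\partial_{i+1}-\partial_i)G_j\in e^{-c\kappa|i-j|}\cK^{-1}$. If $|i-j|>8$, then $(\partial_{i+1}-\partial_i)h_j\in e^{-c\kappa|i-j|}\cK^0$.
\end{enumerate}
\end{lemma}

We truncate all series at a fixed even degree $n_*=n_*(\delta)$ with $\theta^{n_*}\le\kappa^{100}$. Identities between series then hold up to terms of order at least $n_*-3$ in $x$. By Lemma \ref{moments}, these terms have norm $\lesssim\kappa^{50}$, and their sums over the ring have standard deviation $\lesssim\sqrt N\kappa^{50}$. We omit them. Let $\Psi$ and $\Xi$ be the truncations of $\tilde\Phi$ and $d\tilde\Phi\cdot Z$.

\begin{lemma}\label{static}
We have $\partial_j\Xi\in\cK^1$ and $\sd(\Xi)+\sd(\Phi-\re\Psi)\lesssim\kappa\sigma$. Moreover, $\|\Phi^\perp+\cE^\perp\|\lesssim\theta\sigma$ and $\|\cE^\perp\|\asymp\sigma$.
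\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to sums $\sum_jx_jY_j$ with $Y\in\cK^1$. We claim that $\Xi\simeq0$. First, $-\Xi\simeq\sum_jG_jZ_j$, because $\sum_nZ^u_n=4\sum_ne_n\simeq0$. Terms of $Z$ of degree three or more contribute $\simeq0$. So do quadratic terms that are lattice differences, by summation by parts and Lemma \ref{green}(a).

The remaining quadratic terms of $Z_j$ are $2x_j^2+x_{j-1}^2+x_{j+1}^2$ for odd $j$, and $2x_j(x_{j-1}+x_{j+1})$ for even $j$. By Lemma \ref{green}(a) they contribute $2\sum_jG_j(x_j^2+x_jx_{j+1})$. The linear part of $Z_j$ is $x_{j+2}-2x_j+x_{j-2}$. By Lemma \ref{green}(b) it contributes
\[
\sum_jx_j(G_{j+2}-2G_j+G_{j-2})\simeq-\sum_jx_jG_j(x_{j+1}+2x_j+x_{j-1})\simeq-2\sum_jG_j(x_j^2+x_jx_{j+1}).
\]
The two contributions cancel, which proves the claim. Hence $\partial_j\Xi\in\cK^1$ and $\sd(\Xi)\lesssim\sqrt Ng\kappa\lesssim\kappa\sigma$, where the last step uses $\delta\le1/10$.

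Next let $R^0$ be the resolvent at rest and $U$ the deviation of $L$ from its rest value. The Neumann series of $(z-L)^{-1}$ has remainder $(R^0U)^n(z-L)^{-1}(UR^0)^n$, with $2n=n_*$. The middle factor has operator norm at most $1/\operatorname{Im}z\lesssim\kappa^{-2}$. By Lemma \ref{moments}, the Euclidean length of a column of $(UR^0)^n$ is $\lesssim\theta^n$ in every $L^p$. The gradient of $\Phi-\re\Psi(x^0)$ is therefore $\lesssim\kappa^{50}$ in each component, and the Gaussian Poincar\'e inequality bounds its standard deviation by $\sqrt N\kappa^{50}$. Also $\Psi(x)-\Psi(x^0)=g^2\sum_jY_j$ with $Y\in\cK^{-1}$. This has standard deviation $\lesssim\sqrt Ng^2\kappa^{-3/2}\asymp\kappa\sigma$.

The linear part of $\Psi(x^0)$ is a combination of $\sum p_n$ and $\sum r_n$. The terms of degree three or more have standard deviation $\lesssim\sqrt Ng\kappa^{-1}\theta^2\asymp\theta\sigma$. By Eq.~(\ref{free}) below, the Hessian of $\Psi$ at zero is $-(2\zeta)^{-2}e^{-\zeta|i-j|}$, with error $\lesssim\kappa^{-1}e^{-c\kappa|i-j|}$. Lemma \ref{moments} now gives $\|\Phi^\perp+\cE^\perp\|\lesssim\theta\sigma$ and $\sd(\cE)\lesssim\sigma$.

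For the lower bound let $K(n)=\re(\zeta^{-2}e^{-2\zeta|n|})$, let $\bar K$ be its average over $n\ne0$, and set
\[
\Theta=\sum_{n\ne n'}\big(K(n-n')-\bar K\big)\xi_{2n}\xi_{2n'}.
\]
The momenta remain exchangeable given the three conserved quantities, so $\Theta^\perp=\Theta$. We have $\langle\cE\Theta\rangle=g^2\|\Theta\|^2/8$, and $\|\Theta\|^2\asymp N\kappa^{-5}$ because $N\kappa\gg1$. The Cauchy--Schwarz inequality gives $\|\cE^\perp\|\gtrsim\sigma$.
\end{proof}

\section{Evolution of the Toda integral along FPUT dynamics}\label{evolution}

Let $\cL$ be the time derivative along the FPUT flow, and let $\cL_0=\sum_j(\xi_{j+1}-\xi_{j-1})D_j$ be its harmonic part. A polynomial in $\xi$ is an orthogonal sum of Wick polynomials. On the Fourier transformed kernel of degree $m$, the operator $\cL_0$ acts as multiplication by $-i\sum_{a=1}^m\omega(k_a)$. We put
\[
\Lambda=\eta+|\cL_0|,\qquad\|X\|_-=\|\Lambda^{-1/2}X\| .
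\]
The next lemma bounds time integrals along the full nonlinear flow by this harmonic norm. The one after it evaluates the norm for the Umklapp terms.

\begin{lemma}\label{averaging}
If $X$ is a polynomial in $\xi$ of bounded degree, then for all $t$
\[
\Big\|\int_0^tX(s)\,ds\Big\|\lesssim\big(\eta^{-1/2}+|t|\,\eta^{1/2}\big)\|X\|_- .
\]
\end{lemma}

Let $\tilde x_j$ be the polynomial in $\xi_j$ obtained from $x_j$ by dropping the $O(g^3)$ term in Eq.~(\ref{transport}). For $0\le r\le3$ let $y_j=\kappa^rG_j^rh_j\in\cK^0$, evaluated at $\tilde x$. The difference $h_{j+1}-h_j$ is the sum of the second differences of $G$ at $j$ and $j+1$. Hence Lemma \ref{green}(a,b) gives
\begin{equation}\label{dy}
y_{j+1}-y_j\in\tilde x_j\cK^{-1}+\tilde x_{j+1}\cK^{-1}+\cK^1 .
\end{equation}

\begin{lemma}\label{umklapp}
For each such $y$,
\[
\Big\|\sum_j(-1)^j(D_j^*)^dy_j\Big\|_-^2\lesssim N\ell\times
\begin{cases}\kappa^{-1/3},&d=3,\\ \kappa^{-1},&d=2,\\ \kappa^{-2},&d=1.\end{cases}
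\]
For any polynomials $Y_j$ in $\xi$ of bounded degree, $\|\sum_j(D_j^*)^3Y_j\|_-^2\lesssim\kappa^{-1}\sum_j\|Y_j\|^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We estimate $F=\cL(\Psi+\frac34\lambda\,\Xi)$. Call a term \emph{small} if its standard deviation is $\lesssim\sqrt Ng^3\kappa^{4/3}$.

\emph{Step 1: reduction to Umklapp terms.} After summation by parts, the conservation of $\tilde\Phi$ by the Toda flow reads
\begin{equation}\label{inv}
\sum_{j\ \rm even}x_jh_j+\sum_{j\ \rm odd}(e^{x_j}-1)h_j=0 .
\end{equation}
Hence $\cL\Psi=\sum_{j\ \rm odd}w_jh_j$. By Proposition \ref{kodama}, the Toda derivative of $\Xi$ is
\[
-\frac23\Big[\sum_{j\ \rm even}x_j^3h_j+\sum_{j\ \rm odd}\varphi(x_j)h_j\Big]=-\frac23\sum_j\big(g^3{:}\xi_j^3{:}+O(g^4)\big)h_j ,
\]
where we subtracted $3g^2$ times Eq.~(\ref{inv}) inside the bracket. The rest of $\cL\Xi$ is $\sum_{j\ \rm odd}w_jh_j'$, with $h'_j=(\partial_{j-1}-\partial_{j+1})\Xi\in\cK^1$.

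Both $h$ and $h'$ sum to zero over each sublattice, so all the $O(g^4)$ coefficients may be centered. Their contributions are then small by Lemma \ref{moments}. Therefore
\begin{equation}\label{F}
F=-\frac\lambda2g^3\sum_j(-1)^j{:}\xi_j^3{:}\,h_j+\frac34\lambda^2g^3\sum_{j\ \rm odd}{:}\xi_j^3{:}\,h'_j+\text{small}.
\end{equation}
Since $x-\tilde x$ has size $g^3\kappa^{-1/2}$, evaluating $h$ and $h'$ at $\tilde x$ changes Eq.~(\ref{F}) by a small term. We do so from here on.

\emph{Step 2: contractions.} As a multiplication operator,
\[
{:}\xi_j^3{:}=\sum_{r=0}^3\binom3r(D_j^*)^{3-r}D_j^r .
\]
For $d\ge1$ and polynomials of bounded degree, $\|\sum_j(D_j^*)^dY_j\|^2\lesssim\sum_j\|Y_j\|^2$, since symmetrization does not increase the norm of a kernel.

We have $\|D_j^rh'_j\|\lesssim\kappa^{1+r/2}$. By the chain rule and Lemma \ref{green}(c), $D_j^rh_j-r!\,g^rG_j^rh_j$ obeys the same bound. For $r=1,2$ these quantities therefore give small terms. For $r=3$ they give standard deviation $\lesssim\sqrt Ng^3\kappa^2$ by Lemma \ref{moments}, which is also small.

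The remaining term with $r=3$ is a constant times $g^3(g/\kappa)^3\sum_{j\ \rm even}(y_j-y_{j+1})$. By Eq.~(\ref{dy}), its standard deviation is again $\lesssim\sqrt Ng^3\kappa^2$.

Thus $F=X+\text{small}$, where $X$ is a linear combination, with bounded coefficients, of
\[
g^3\sum_{j\ \rm odd}(D_j^*)^3h'_j\qquad\text{and}\qquad g^3\Big(\frac g\kappa\Big)^r\sum_j(-1)^j(D_j^*)^{3-r}\big(\kappa^rG_j^rh_j\big),\quad r=0,1,2 .
\]
Since $(g/\kappa)^2\le\kappa$, Lemma \ref{umklapp} gives $\|X\|_-^2\lesssim Ng^6\kappa^{-1/3}\ell$.

\emph{Step 3: integration in time.} Both $F$ and $X$ have mean zero, so $\|F-X\|\lesssim\sqrt Ng^3\kappa^{4/3}$. We apply Lemma \ref{averaging} to $X$, and stationarity to $F-X$. As $\sigma\asymp\sqrt Ng^2\kappa^{-5/2}$, we obtain
\[
\sigma^{-1}\Big\|\int_0^tF(s)\,ds\Big\|\lesssim\ell^{1/2}\big(g\kappa^{5/6}+g\kappa^{23/6}|t|\big)\lesssim\kappa+\eps^{16/9-4\delta}|t| .
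\]
The last step uses $g\kappa^{23/6}=2\eps^{16/9-23\delta/6}$. Lemma \ref{static} and stationarity now give Eqs.~(\ref{main1}) and (\ref{main2}), and $\|\Phi^\perp\|\asymp\|\cE^\perp\|\asymp\sigma$. Finally, the normalized autocorrelation of $\Phi^\perp$ equals $1-\|\Phi(t)-\Phi(0)\|^2/(2\|\Phi^\perp\|^2)$, and likewise for $\cE$. This gives the bounds on $T_{eq}$.
\end{proof}

\section{Comparison with kinetic and numerical timescales}\label{comparison}

This section is heuristic and is not used in any proof. Kinetic theory assigns to a long wave the relaxation rate $\Gamma(k)\propto(\beta-2/3)^2\eps^2|k|^{5/3}$ \cite{Pereverzev,LS,GLM}. The cubic term makes waves with $k\lesssim\eps^{1/3}$ strongly nonlinear, which is why $\kappa$ is chosen just above that scale. The predicted relaxation time of $\Phi$ is then about $\Gamma(\eps^{1/3})^{-1}\propto\eps^{-23/9}$.

The factor $\kappa^{-1/3}$ in Lemma \ref{umklapp} reproduces this rate as an upper bound over time intervals of length $1/\eta\approx1/\eps$. Our estimate adds the increments from successive intervals linearly, whereas independent increments would add in quadrature. Accordingly, the time $\eps^{-16/9}$ is the geometric mean of $\eps^{-1}$ and $\eps^{-23/9}$.

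The conjectured exponent $23/9\approx2.56$ lies between the exponents $2.33$ and $2.75$ of Ref.~\onlinecite{CF}. Those were measured for a different integral and different initial data, so the comparison is only suggestive.

\section{Conclusions}

We proved that a Toda integral and a packet of long normal modes retain their initial values up to times $\eps^{-16/9+4\delta}$, uniformly for $N\ge1/\eps$. This bounds the thermalization time of the FPUT-$\alpha$ chain from below in the thermodynamic limit, and improves the time $\eps^{-1}$ of Refs.~\onlinecite{MBC,GMMP}. Proposition \ref{kodama} holds for all Toda integrals and all amplitudes, and may be useful for other initial data.

Like those earlier theorems, ours concerns equilibrium fluctuations on a ring. It does not treat the integral $J$, the fixed ends or the nonequilibrium data of Ref.~\onlinecite{CF}. An upper bound on $T_{eq}$ and a derivation of the crossover $\eps_c\propto N^{-2}$ observed there remain open.

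\section{Appendix: Proofs of the estimates}

\subsection{Gaussian coordinates and moments}

The variable $v/g$ has density proportional to $e^{-\mathcal V(s)}$, where $\mathcal V(s)=4g^{-2}V(gs/2)=s^2/2+gs^3/6+O(g^2s^4)$. Since $\mathcal V''$ is bounded above and below, so is $v'/g$, by the contraction theorem for monotone transport \cite{Caffarelli}. On $|\xi|\le\ell$, equating distribution functions and expanding in $g$ gives the first formula in Eq.~(\ref{transport}), with an error bounded by $g^3$ times a polynomial in $|\xi|$. The bounds on derivatives, and the second formula, follow from $v'/g={\rm const}\cdot\exp(\mathcal V(v/g)-\xi^2/2)$. On $|\xi|>\ell$ all these functions grow at most polynomially, and this set has probability smaller than any power of $g$.

\begin{proof}[Proof of Lemma \ref{moments}]
Consider a sum of products $f^{(1)}_{j_1}\cdots f^{(m)}_{j_m}$ of functions of sizes $b_1,\dots,b_m$, with coefficients bounded by $\prod_ae^{-c\kappa|j_a-j|}$. Expand an even moment and group the factors by site. Distinct sites are independent, and summing over the position of a site costs $1/\kappa$. A site carrying one factor gains $\kappa^{1/2}$ from its mean. For a site carrying $n\ge2$ factors, $1/\kappa\le\kappa^{-n/2}$. So each factor costs at most $b_a\kappa^{-1/2}$. If its index is restricted to $S$, the same count gives $b_a|S|^{1/2}$.

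In an element of $\cK^s$, each factor $x$ thus costs $\kappa^{-1}g\kappa^{-1/2}=\theta$. This proves the first two bounds. For the third we use the Poincar\'e inequality $\sd(F)^2\le\sum_i\|D_iF\|^2$ and
\[
D_i\sum_jf_jY_j=f_i'Y_i+x_i'\sum_jf_j\,\partial_iY_j .
\]
The two terms have norms $\lesssim b\kappa^s$ and $\lesssim g\cdot b\kappa^{-1/2}\kappa^{s-1}=\theta b\kappa^s$. The last two assertions follow from the same count.
\end{proof}

\subsection{The Green function}

\begin{proof}[Proof of Lemma \ref{green}]
At rest,
\begin{equation}\label{free}
R^0_{nn'}=\frac{\cosh\big(\zeta(N/2-|n-n'|)\big)}{2\sinh\zeta\,\sinh(\zeta N/2)} .
\end{equation}
This is $\lesssim\kappa^{-1}e^{-c\kappa|n-n'|}$, and a difference in one index gains a factor $\kappa$. The difference in both indices equals $\delta_{nn'}-(z-2)R^0_{nn'}$. In the higher terms of the Neumann series, the two differences fall on the first and last factors $R^0$. Hence, up to a factor $e^{-c\kappa|n-n'|}$, the entry $R_{nn'}$ is in $\cK^{-1}$, its first differences are in $\cK^0$, and its mixed difference is in $\delta_{nn'}+\cK^1$. Since $a_n\in1+\cK^1$, (a) follows.

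For $j=2n$, the equation $(z-\tilde L)R=1$ gives $G_{j+1}+G_{j-1}=(z-x_j)G_j$. For $j=2n+1$,
\[
a_n(G_{j+1}+G_{j-1})-2G_j=a_n(R_{nn}+R_{n+1,n+1}-2R_{n,n+1})-1\in\cK^1 .
\]
Together with $|z-2|\lesssim\kappa^2$ and $2/a_n\in2-x_j+\cK^2$, these give (b).

Let $P_j=\partial_j\tilde L$, so that $\partial_jR=RP_jR$. For even $j$ we find $\partial_jh_j=G_jh_j$ and $\partial_jG_j=G_j^2$. For $j=2n+1$, with $\chi=G_j-\frac12$, we find
\[
\partial_jh_j=\chi h_j,\qquad\partial_jG_j=\tfrac12\big(\chi+\chi^2+a_n^2G_{j-1}G_{j+1}\big)\in G_j^2+\cK^{-1}.
\]
Iteration gives (c).

The first part of (d) follows from (a) and $\partial_iG_j=\partial_jG_i$. For $|i-j|>8$,
\[
(\partial_{i+1}-\partial_i)h_j=\tr\big[(P_{j+1}-P_{j-1})R\,(P_{i+1}-P_i)R\big].
\]
Each difference of the $P$'s supplies either a factor in $\cK^1$ or a lattice difference on one of the resolvents. The term $\delta_{nn'}$ does not occur at this distance. We thus gain $\kappa^2$ over $\cK^{-2}$.
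\end{proof}

\subsection{Time averages}

Let $I_d(Q,\nu)$ be the average of $(\eta+|\nu+\sum_{a=1}^d\omega(l_a)|)^{-1}$ over lattice wave numbers with $l_1+\dots+l_d=Q$ modulo $2\pi$. Their spacing is $\pi/N\lesssim\eta$, so these averages are comparable to the corresponding integrals. With $W=4|\sin(Q/2)|$,
\begin{equation}\label{I}
I_2(Q,\nu)\lesssim\frac{\ell}{\sqrt{(\eta+W)\big(\eta+\big|W-|\nu|\big|\big)}},\qquad I_3(Q,\nu)\lesssim\eta^{-1/3}=\kappa^{-1}.
\end{equation}

For the first bound, note that $\omega(l)+\omega(Q-l)=\pm W\cos(l-Q/2)$. This lies within $s$ of $-\nu$ on a set of measure $\lesssim s\,[(s+W)(s+|W-|\nu||)]^{-1/2}$. We sum over dyadic $s\ge\eta$.

For the second bound, the sum of three frequencies has characteristic function $\phi(t)=\sum_ne^{inQ}J_n(2t)^3$, where $J_n$ are the Bessel functions. Since $\sum_nJ_n^2=1$ and $\sup_n|J_n(2t)|\lesssim|t|^{-1/3}$ \cite{Landau}, we have $|\phi(t)|\lesssim|t|^{-1/3}$. Esseen's inequality \cite{Esseen} bounds the probability of any interval of length $s$ by $Cs\int_{|t|\le1/s}|\phi|\,dt\lesssim s^{2/3}$. Dyadic summation gives the claim.

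\begin{proof}[Proof of Lemma \ref{averaging}]
Put $\Delta_j=D_{j+1}-D_{j-1}$ and $\gamma=g/v'$. Integration by parts in the Gibbs measure gives
\[
\cL=\sum_{j\ \rm odd}\big[\Delta_j^*\,\gamma(\xi_j)D_j-D_j^*\,\gamma(\xi_j)\Delta_j\big].
\]
Inserting $\gamma=1+g\xi/3+O(g^2)$ defines the splitting $\cL=\cL_0+g\cL_1+\cL_2$. All operator bounds below refer to polynomials of bounded degree.

\emph{The operator $\cL_2$.} It is a sum of operators $T_j$ of norm $\lesssim g^2$, each acting on $\xi_{j-1},\xi_j,\xi_{j+1}$. Let $\Pi_j$ be the identity minus the average over these three variables. Then $T_j=\Pi_jT_j\Pi_j$. For $|i-j|>2$ it follows that $|\langle\overline{T_iY}\,T_jY\rangle|\lesssim g^4\|\Pi_i\Pi_jY\|^2$. The other terms sum to $\lesssim g^4\sum_j\|\Pi_jY\|^2$. A Hermite monomial is annihilated by all but boundedly many $\Pi_j$. Hence $\|\cL_2Y\|\lesssim g^2\|Y\|\le\eta\|Y\|$.

\emph{The operator $\cL_1$.} It equals $\cL_1^+-(\cL_1^+)^*$, where
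\[
\cL_1^+=\frac13\sum_{j\ \rm odd}\big[\Delta_j^*D_j^*D_j-(D_j^*)^2\Delta_j\big].
\]
This replaces one wave number $k$ by two, $l$ and $l'$, with sum $Q=k$ or $Q=k+\pi$. After symmetrization in $l,l'$, the amplitude is
\[
\lesssim M^{-1/2}\big(|\omega(l)+\omega(l')|+|\omega(k)|\big)\lesssim M^{-1/2}W .
\]
Let $\nu$ be the total frequency of the other wave numbers. Put $s_1=\eta+|\nu+\omega(k)|$ and $s_2=\eta+|W-|\nu||$. Since $|\omega(k)|=W|\cos(Q/2)|$, we have $s_1+s_2\ge W-|\omega(k)|\ge W^3/32$. By Eq.~(\ref{I}),
\[
\|\Lambda^{-1/2}\cL_1^+\Lambda^{-1/2}\|^2\lesssim\sup\frac{W^2I_2(Q,\nu)}{s_1}\lesssim\ell\,\sup\frac{(s_1+s_2)^{1/2}}{s_1s_2^{1/2}}\lesssim\frac\ell\eta .
\]
The adjoint obeys the same bound. With $\mathcal S=(\eta-\cL_0)^{-1}$ we obtain $\|g\cL_1\mathcal SY\|_-\lesssim\theta\ell^{1/2}\|Y\|_-$.

\emph{Conclusion.} Choose $n_0=n_0(\delta)$ with $(\theta\ell^{1/2})^{n_0}\le\eta^{1/2}$, and set $Y=\sum_{n<n_0}\mathcal S(g\cL_1\mathcal S)^nX$. Then $\|Y\|\lesssim\eta^{-1/2}\|X\|_-$ and
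\[
X=-\cL Y+\big[\eta Y+\cL_2Y+(g\cL_1\mathcal S)^{n_0}X\big].
\]
Since $\Lambda$ is bounded on polynomials of bounded degree, the bracket has norm $\lesssim\eta^{1/2}\|X\|_-$. We integrate in time and use the invariance of the Gibbs measure.
\end{proof}

\subsection{Counting the Umklapp resonances}

\begin{proof}[Proof of Lemma \ref{umklapp}]
It suffices to treat each Wick degree $m$ of $y$ separately. Let $\hat K(q;k_1,\dots,k_m)$ be the unitary Fourier transform of its kernel $K(j;j_1,\dots,j_m)$. Let $\mu$ be the measure with weights $|\hat K|^2/M$, and put $\nu=\sum_a\omega(k_a)$. The operator $(D_j^*)^d$ adds $d$ indices equal to $j$, so
\begin{equation}\label{reduce}
\Big\|\sum_j(-1)^j(D_j^*)^dy_j\Big\|_-^2\lesssim N\int I_d(q+\pi,\nu)\,d\mu .
\end{equation}
This holds for any family of polynomials, so Eq.~(\ref{I}) proves the last assertion of the lemma.

Reflection about $j$ preserves the Gibbs measure and $G_j$, and reverses $h_j$. Hence $\langle y_j\rangle=0$, and we may assume $m\ge1$. The measure $\mu$ has mass $\lesssim1$ and is supported on $q+\sum_ak_a\in\{0,\pi\}$. It has three further properties.

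\emph{(i)} By Eq.~(\ref{dy}) and Lemma \ref{moments}, $\|y_{j+n}-y_j\|^2\lesssim\kappa n$ for $n\lesssim1/\kappa$. Averaging $|e^{iqn}-1|^2$ over $n\le10/\rho$ gives $\mu(|q|>\rho)\lesssim\kappa/\rho$ for $\kappa\le\rho\le1$.

\emph{(ii)} By Lemma \ref{green}(d) and $D_i=(g+O(g^2))\partial_i$,
\[
\sum_i\|(D_{i+1}-D_i)y_j\|^2\lesssim g^2\kappa^{-2}+g^2\kappa^{-1}+g^4\kappa^{-3}\lesssim\kappa .
\]
The first term comes from $|i-j|\le8$. Hence $\mu(\max_a|k_a|>c)\lesssim\kappa$ for any fixed $c>0$.

\emph{(iii)} Suppose that, for each $k_2,\dots,k_m$, a set involves at most a fraction $s$ of the values of $k_1$. Then its $\mu$-measure is $\lesssim s\,[y]^2/\kappa$, where
\[
[y]^2=\max_j\sum_i(1+\kappa|i-j|)^2\|D_iy_j\|^2 .
\]
To see this, bound the supremum over $k_1$ of the transform of $K(j;\cdot)$ by the Cauchy--Schwarz inequality in $j_1$, using $\sum_i(1+\kappa|i|)^{-2}\lesssim1/\kappa$. Then apply Plancherel's identity in the other variables. Lemma \ref{moments} gives $[y]^2\lesssim1$. With Eq.~(\ref{dy}) it also gives $[y_{\cdot+1}-y_\cdot]^2\lesssim\kappa$. The measure of this difference is $|e^{iq}-1|^2\mu$. Therefore $\mu(|q-\pi|\le s)\lesssim s$ for $\eta\le s\le1$.

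Let $\mathcal G$ be the set where $|q|\le c$ and all $|k_a|\le c$. We take $c$ so small that $q=-\sum_ak_a$ and $|\nu|\le1/2$ on $\mathcal G$. By (i) and (ii), its complement has measure $\lesssim\kappa$.

\emph{Case $d=1$.} On $\mathcal G$ the total frequency is $\sum_a\omega(k_a)+\omega(\sum_ak_a)$. Its derivative in $k_1$ exceeds $1$. By (iii) and dyadic summation, $\mathcal G$ contributes $\lesssim\ell/\kappa$ to the integral in Eq.~(\ref{reduce}). The complement contributes $\lesssim\kappa/\eta=\kappa^{-2}$.

\emph{Case $d=2$.} Here $W=4|\cos(q/2)|$, so $I_2\lesssim\ell$ on $\mathcal G$. Outside $\mathcal G$, the set $\{W\le s\}$ has measure $\lesssim\min(\kappa,s)$ for $s\ge\eta$. By Eq.~(\ref{I}) the complement contributes
\[
\lesssim\ell\sum_{s\ \rm dyadic}\frac{\min(\kappa,s)}{\sqrt{\eta s}}\lesssim\ell\sqrt{\kappa/\eta}=\ell/\kappa .
\]

\emph{Case $d=3$.} Let $\rho=\kappa^{1/3}$. The complement of $\mathcal G\cap\{|q|\le\rho\}$ has measure $\lesssim\kappa^{2/3}$, so it contributes $\lesssim\kappa^{-1/3}$ by Eq.~(\ref{I}). On the remaining set write $l_a=\pi+t_a$ with $|t_a|\le\pi$. Then $t_1+t_2+t_3=q$ modulo $2\pi$, and the total frequency is
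\[
\Omega=\nu-2(\sin t_1+\sin t_2+\sin t_3).
\]
Put $\tau=\max_a|t_a|$.

For $\tau\le10\rho$, fix $t_1$ and $t_2$, which range over a fraction $\lesssim\rho^2$ of their values. Since $t_3=-\sum_ak_a-t_1-t_2$, we have $\partial\Omega/\partial k_1=2\cos k_1+2\cos t_3>1$. By (iii) this region contributes $\lesssim\rho^2\ell/\kappa=\ell\kappa^{-1/3}$.

For $\tau>10\rho$ we may assume $|\Omega|\le1$, as the rest contributes $\lesssim1$. Then some pair satisfies $|\cos t_a-\cos t_b|\gtrsim\tau^2$. For small $\tau$ this holds because $|t_1+t_2+t_3|\le\tau/10$ forces some $|t_b|\le0.9\tau$. For $\tau$ bounded below it holds by compactness. Indeed, the only nonzero triples with zero sum and equal cosines are $t_1=t_2=t_3=\pm2\pi/3$, and there $|\Omega|>4$.

Vary such a pair at fixed sum, with $\tau$ in a dyadic range. The frequency is monotone on boundedly many intervals, with derivative $\gtrsim\tau^2$. The third variable ranges over a length $\lesssim\tau$. This range of $\tau$ therefore contributes $\lesssim\ell/\tau$. Summing over dyadic $\tau\gtrsim\rho$ gives $\ell/\rho=\ell\kappa^{-1/3}$.
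\end{proof}

\begin{thebibliography}{99}
\bibitem{FPU} E. Fermi, J. Pasta and S. Ulam (with M. Tsingou), Los Alamos report LA-1940 (1955).
\bibitem{Toda} M. Toda, J. Phys. Soc. Jpn. \textbf{22}, 431 (1967).
\bibitem{Flaschka} H. Flaschka, Phys. Rev. B \textbf{9}, 1924 (1974).
\bibitem{FFM} W. E. Ferguson, H. Flaschka and D. W. McLaughlin, J. Comput. Phys. \textbf{45}, 157 (1982).
\bibitem{BCP} G. Benettin, H. Christodoulidi and A. Ponno, J. Stat. Phys. \textbf{152}, 195 (2013).
\bibitem{CF} H. Christodoulidi and S. Flach, ``Measuring FPUT thermalization with Toda integrals,'' arXiv:2511.08149.
\bibitem{Carati} A. Carati, J. Stat. Phys. \textbf{128}, 1057 (2007).
\bibitem{MBC} A. Maiocchi, D. Bambusi and A. Carati, J. Stat. Phys. \textbf{155}, 300 (2014).
\bibitem{GMMP} T. Grava, A. Maspero, G. Mazzuca and A. Ponno, Commun. Math. Phys. \textbf{380}, 811 (2020); arXiv:2001.08070.
\bibitem{BCM} D. Bambusi, A. Carati and A. Maiocchi, ``A survey on rigorous results for the dynamics of periodic FPU chains,'' arXiv:2606.07018.
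\bibitem{BP} D. Bambusi and A. Ponno, ``Long time stability of low-frequency packets of modes at finite total energy,'' arXiv:2609.23119.
\bibitem{VW} K. Vassilev and B. Wu, ``Rigorous derivation of the wave kinetic equation for full $\beta$-FPUT system,'' arXiv:2605.19308.
\bibitem{Pereverzev} A. Pereverzev, Phys. Rev. E \textbf{68}, 056124 (2003).
\bibitem{LS} J. Lukkarinen and H. Spohn, Commun. Pure Appl. Math. \textbf{61}, 1753 (2008).
\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Geom. Funct. Anal. \textbf{28}, 1062 (2018).
\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Visan, ``Microscopic conservation laws for integrable lattice models,'' arXiv:2012.04782.
\bibitem{MGK} R. M. Miura, C. S. Gardner and M. D. Kruskal, J. Math. Phys. \textbf{9}, 1204 (1968).
\bibitem{Kodama} Y. Kodama, Phys. Lett. A \textbf{112}, 193 (1985).
\bibitem{GPR} M. Gallone, A. Ponno and B. Rink, ``Korteweg--de Vries and Fermi--Pasta--Ulam--Tsingou: asymptotic integrability of quasi unidirectional waves,'' arXiv:2010.03520.
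\bibitem{VMSM} S. Vanovac, C. McCarthy, F. M. Surace and O. I. Motrunich, ``Weak integrability breaking perturbations in classical integrable models on the lattice,'' arXiv:2603.11712.
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. \textbf{244}, 455 (2004).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{GLM} P. Germain, J. La and A. Menegaki, ``A review on the kinetic theory of oscillator chains,'' arXiv:2606.01358.
\bibitem{Caffarelli} L. A. Caffarelli, Commun. Math. Phys. \textbf{214}, 547 (2000).
\bibitem{Landau} L. J. Landau, J. London Math. Soc. \textbf{61}, 197 (2000).
\bibitem{Esseen} C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{5}, 210 (1966).
\end{thebibliography}

\end{document}
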